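\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[Inhomogeneous critical problems]{Exact multiplicity of positive solutions to\\ inhomogeneous problems with critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the positive solutions of
\[
-\Delta u=u^{\frac{N+2}{N-2}}+\e f\ \text{ in }\Omega,\qquad u=\e g\ \text{ on }\partial\Omega,
\]
where $N\ge3$, $f,g\ge0$ and $\e>0$ is small. Classical theorems of Brezis--Nirenberg, Caffarelli--Spruck and Tarantello give at least two solutions to problems of this form. We prove that there are exactly two on every smooth bounded convex domain, provided that the solution of the linear problem with data $(f,g)$ is log-concave. This covers the Gelfand problem $-\Delta v=\lambda(1+v)^{\frac{N+2}{N-2}}$ and all concave forcing terms. On strictly star-shaped domains and for generic data, we express the number of solutions in terms of Green's function. No symmetry and no bound on the energy are assumed.
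\end{abstract}

\keywords{Critical Sobolev exponent, Gelfand problem, exact multiplicity, local Pohozaev identity, Robin function}
\subjclass[2020]{35A02, 35B33, 35B44, 35J08, 35J61}
\maketitle

\section{Introduction and main results}

This paper deals with the inhomogeneous Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
-\Delta u=u^{p}+\e f,&\text{in }\Omega,\\
u>0,&\text{in }\Omega,\\
u=\e g,&\text{on }\partial\Omega,
\end{cases}
\qquad p=\frac{N+2}{N-2}.
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain, $N\ge3$ and $\e>0$. The data $f\in C^\infty(\bar\Omega)$ and $g\in C^\infty(\partial\Omega)$ are nonnegative and not both identically zero. Solutions are classical. When $f=0$ and $g=1$, the substitution $u=\e(1+v)$, $\lambda=\e^{p-1}$ turns \eqref{P} into the Gelfand problem
\begin{equation}\label{Gel}
-\Delta v=\lambda(1+v)^p,\quad v>0\ \text{ in }\Omega,\qquad v=0\ \text{ on }\partial\Omega .
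\end{equation}

For small $\e$, the contraction principle gives a solution $\underline u_\e=O(\e)$ of \eqref{P}, which we call the \emph{small solution}. It is nondegenerate, and it is the only solution with $p\|u\|_\infty^{p-1}<\lambda_1(\Omega)$.

In 1973, Joseph and Lundgren \cite{JL} showed by ODE methods that \eqref{Gel} has exactly two solutions in a ball for all $\lambda$ below the extremal value. Brezis and Nirenberg \cite{BN} proved that it has at least two in any domain. A second solution of \eqref{P} was then found by Caffarelli and Spruck \cite{CS} for $f=0$, and by Tarantello \cite{T} for $g=0$. Rey \cite{Rey} constructed solutions which blow up at one point as $\e\to0$. Clapp, del Pino and Musso \cite{CdM} obtained solutions with several peaks in domains with small holes.

Away from the radial setting, all of these are lower bounds. It is natural to ask whether the second solution is unique when $\Omega$ is convex and, more generally, how many solutions there are. To our knowledge this has been open even for \eqref{Gel} with small $\lambda$. For comparison, if $p$ in \eqref{Gel} is supercritical and $\Omega$ is star-shaped, there is only one solution for small $\lambda$ \cite{Sch}. If $p$ is subcritical, the question leads to the uniqueness conjecture for the Lane--Emden equation, which is open for $N\ge3$; see \cite{CLPZZ}. For the homogeneous equation $-\Delta u=u^p+\e u$, uniqueness of one-peak solutions is due to Glangetas \cite{Gl}, and Cao, Luo and Peng \cite{CLP} counted the solutions for $N\ge6$ under nondegeneracy assumptions.

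We need some notation. Let $\omega_N=|S^{N-1}|$ and $\Gamma(x)=\frac{|x|^{2-N}}{(N-2)\omega_N}$. The Dirichlet Green's function and the Robin function of $\Omega$ are
\[
G(x,y)=\Gamma(x-y)-H(x,y),\qquad R(x)=H(x,x).
\]
The data enter through the solution $\varphi$ of
\[
-\Delta\varphi=f\ \text{ in }\Omega,\qquad \varphi=g\ \text{ on }\partial\Omega,
\]
which is positive in $\Omega$. For distinct points $\xi_1,\dots,\xi_k\in\Omega$ and numbers $a_1,\dots,a_k>0$, set
\begin{equation}\label{Psi}
\Psi_k(\xi,a)=\sum_{i=1}^ka_i\varphi(\xi_i)-\frac12\sum_{i=1}^ka_i^2R(\xi_i)+\sum_{i<l}a_ia_lG(\xi_i,\xi_l).
\end{equation}
Functions of this type go back to \cite{BLR,CdM,Rey}. Let $\mathcal C$ be the set of critical points of all the $\Psi_k$, $k\ge1$, modulo permutations of the indices. We also put
\[
\kappa=\frac{N-2}{2},\qquad \tau=\e^{1/\kappa},\qquad\text{so that}\quad\tau^2=\e^{p-1}.
\]
Finally, $U_a$ is the positive radial solution of $-\Delta U=U^p$ in $\R^N$ with $\int_{\R^N}U_a^p=a$. Thus
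\[
U_a(y)=a^{-1}U_1(a^{-1/\kappa}y),\qquad U_a(0)=\frac{K_N}{a},\qquad K_N=(N-2)\omega_N\big(N(N-2)\big)^{\kappa}.
\]

We call $\Omega$ \emph{strictly star-shaped} if, after a translation, $x\cdot\nu>0$ on $\partial\Omega$, where $\nu$ is the outer unit normal. Our first result describes all solutions in such a domain.

\begin{Thm}\label{th1}
Let $\Omega$ be strictly star-shaped. There is $C_0=C_0(\Omega,f,g)$ such that every solution of \eqref{P}, for every $\e>0$, satisfies
\begin{equation}\label{apriori}
\int_\Omega u^p\le C_0\e,\qquad \|u\|_\infty\le \frac{C_0}{\e}.
\end{equation}
Let $u_\e\ne\underline u_\e$ be solutions along a sequence $\e\to0$. Then, along a subsequence, there are $k\ge1$ and a critical point $(\xi,a)$ of $\Psi_k$ such that
\begin{equation}\label{type}
\e^{-1}u_\e^p\rightharpoonup\sum_{i=1}^ka_i\delta_{\xi_i}\quad\text{as measures}.
\end{equation}
Moreover, there are points $x_{i,\e}\to\xi_i$ such that
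\begin{equation}\label{profile}
\e u_\e(x_{i,\e}+\tau\,\cdot)\to U_{a_i}\ \text{ in }C^1_{loc}(\R^N),\qquad
u_\e(x)\le C\e\sum_{i=1}^k\big(\tau+|x-x_{i,\e}|\big)^{2-N}.
\end{equation}
\end{Thm}

Next we count the solutions. A solution $u$ is nondegenerate if $-\Delta-pu^{p-1}$ has trivial kernel in $H^1_0(\Omega)$.

\begin{Thm}\label{th2}
Let $\Omega$ be strictly star-shaped, and suppose that all critical points of all $\Psi_k$ are nondegenerate. Then $\mathcal C$ is finite, and for all small $\e>0$,
\[
\text{the number of solutions of \eqref{P}}=1+\sharp\,\mathcal C .
\]
All these solutions are nondegenerate.
\end{Thm}

On any given domain, the nondegeneracy hypothesis holds for generic data (Remark \ref{generic}). On convex domains we can verify it and compute $\mathcal C$. This gives our main result.

\begin{Thm}\label{th3}
Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded convex domain, and suppose that $\log\varphi$ is concave. Then \eqref{P} has exactly two solutions $\underline u_\e$ and $\bar u_\e$ for all small $\e>0$, and both are nondegenerate. The function $\varphi^2/R$ has a unique critical point $\xi_0$, and as $\e\to0$,
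\[
\e^{-1}\bar u_\e^{\,p}\rightharpoonup\frac{\varphi(\xi_0)}{R(\xi_0)}\,\delta_{\xi_0},\qquad
\e\|\bar u_\e\|_\infty\to K_N\frac{R(\xi_0)}{\varphi(\xi_0)}.
\]
\end{Thm}

For \eqref{Gel} we have $\varphi\equiv1$. If $g=0$ and $f\ge0$ is concave, then $\varphi^{1/3}$ is concave by a theorem of Kennington \cite{K}, and hence so is $\log\varphi$. We obtain the following.

\begin{Cor}
Let $\Omega\subset\R^N$, $N\ge3$, be a smooth bounded convex domain.

\textup{(i)} Problem \eqref{Gel} has exactly two solutions for all small $\lambda>0$.

\textup{(ii)} If $g=0$ and $f$ is concave, for instance $f\equiv1$, then \eqref{P} has exactly two solutions for all small $\e>0$.
\end{Cor}

\begin{Rem}
Thus the lower bounds of \cite{BN,CS,T} are attained on every smooth convex domain. Some condition on $\varphi$ is necessary: even in a ball, suitable $f\ge0$ give arbitrarily many solutions (Remark \ref{many}). Our count is for small $\e$, with a threshold that depends on $\Omega$, $f$ and $g$. We do not determine the number of solutions for larger $\e$.
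\end{Rem}

Let us describe the proofs. The global Pohozaev identity gives the first bound in \eqref{apriori}. The second is a Harnack inequality of Schoen's type, which we prove by the moving sphere argument of Li and Zhang \cite{LZ}. Together they force the number of bubbles to be bounded and all bubbles to have scale comparable to $\tau$.

For local uniqueness we apply local Pohozaev identities to the difference of two solutions, as in Deng, Lin and Yan \cite{DLY}, and expand this difference into Green's functions and their first derivatives, as in \cite{CLP}. We normalize the difference by the size of this expansion. One limit then produces the full Hessian of $\Psi_k$, in every dimension $N\ge3$. The same identities give existence, in the manner of Peng, Wang and Yan \cite{PWY}.

Grossi and Takahashi \cite{GT} excluded multiple peaks on convex domains for homogeneous problems. Their theorem does not cover \eqref{Psi}, because of the term containing $\varphi$. We use instead a variation of $(\xi,a)$ which keeps each $a_i^2R(\xi_i)$ fixed and increases none of the other terms.

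Section \ref{s2} contains the a priori estimates and the proof of Theorem \ref{th1}. Local uniqueness is proved in Section \ref{s3}, Theorem \ref{th2} in Section \ref{s4}, and Theorem \ref{th3} in Section \ref{s5}. The standard facts (A1)--(A4) are stated in the Appendix. The letters $c,C$ denote positive constants independent of $\e$. When working with sequences, we pass to subsequences freely and often drop the index $\e$.

\section{A priori estimates and proof of Theorem \ref{th1}}\label{s2}

In Sections \ref{s2}--\ref{s4}, $\Omega$ is strictly star-shaped. If $u$ solves \eqref{P}, then $z=u-\e\varphi$ is positive in $\Omega$, and $z$ and $w=z/\e$ satisfy
\begin{equation}\label{zw}
-\Delta z=(z+\e\varphi)^p,\qquad-\Delta w=\tau^2(w+\varphi)^p\quad\text{in }\Omega,\qquad z=w=0\quad\text{on }\partial\Omega.
\end{equation}
We use the operators $D=X\cdot\nabla+\theta$, where either $X$ is constant and $\theta=0$, or $X=x-P$ for some $P\in\R^N$ and $\theta=\kappa$. In both cases, for $v\in C^2$,
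\begin{equation}\label{div}
\Delta v\,Dv=\dv\Big(Dv\,\nabla v-\frac12|\nabla v|^2X\Big),\qquad v_+^p\,Dv=\frac1{p+1}\dv\big(v_+^{p+1}X\big).
\end{equation}

\begin{Prop}\label{L1}
Every solution of \eqref{P} satisfies $\int_\Omega u^p\le C\e$ and $\int_\Omega z\le C\e$. Moreover $\e\le C$.
\end{Prop}

\begin{proof}
Take $D=x\cdot\nabla+\kappa$ and multiply $-\Delta z=u^p$ by $Dz=Du-\e D\varphi$. By \eqref{div},
\[
\frac12\int_{\partial\Omega}z_\nu^2\,x\cdot\nu+\frac1{p+1}\int_{\partial\Omega}u^{p+1}\,x\cdot\nu=\e\int_\Omega u^pD\varphi .
\]
Hence $m=\int_\Omega u^p=\int_{\partial\Omega}|z_\nu|$ satisfies $m^2\le C\int_{\partial\Omega}z_\nu^2\le C\e m$. The bound for $z$ follows from Green's formula. Finally, $\e^p\int_\Omega\varphi^p\le m\le C\e$.
\end{proof}

For a center $P$ and a radius $\rho>0$, write
\[
x^\rho=P+\frac{\rho^2(x-P)}{|x-P|^2},\qquad v_\rho(x)=\Big(\frac{\rho}{|x-P|}\Big)^{N-2}v(x^\rho).
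\]
If $-\Delta v=(v+\e h)^p$, then $-\Delta v_\rho=(v_\rho+\e h_\rho)^p$. Suppose that $|x-P|^\kappa h(x)$ is nondecreasing in $|x-P|$ on the segment joining $x$ and $x^\rho$. Then
\begin{equation}\label{kelvin}
h_\rho(x)\ge h(x)\ \text{ if }|x-P|<\rho,\qquad h_\rho(x)\le h(x)\ \text{ if }|x-P|>\rho .
\end{equation}
The next result is a version of the boundary estimate of de Figueiredo, Lions and Nussbaum \cite{FLN}.

\begin{Prop}\label{bdry}
There is $t>0$ such that every solution of \eqref{P} satisfies $u(x)\le C\e$ whenever $\dist(x,\partial\Omega)\le t/2$.
\end{Prop}

\begin{proof}
We claim that for small $t$, if $t\le\dist(P,\Omega)\le2t$ and $x\in\bar\Omega\cap\bar B_{9t}(P)$, then
\begin{equation}\label{geom}
(x-P)\cdot\nu(x)<0\ \text{ if }x\in\partial\Omega,\qquad\text{and}\qquad\kappa\varphi(x)+(x-P)\cdot\nabla\varphi(x)\ge0 .
\end{equation}
Let $y\in\partial\Omega$ be nearest to $P$, and let $e=(x-P)/|x-P|$. Since $(x-y)\cdot\nu(y)\le Ct^2$, we have $e\cdot\nu(y)\le-1/10$. This gives the first inequality. Suppose that the second fails along a sequence $t\to0$. Then $x,y\to y_0\in\partial\Omega$ and $e\to e_0$, with $\varphi(y_0)=0$ and $e_0\cdot\nabla\varphi(y_0)\le0$. But by Hopf's lemma $\nabla\varphi(y_0)$ is a negative multiple of $\nu(y_0)$, so $e_0\cdot\nabla\varphi(y_0)>0$. The claim follows.

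Fix such a $P$, and let $\Sigma_\rho=\Omega\cap B_\rho(P)$ for $\dist(P,\Omega)<\rho\le3t$. By \eqref{geom}, a ray from $P$ cannot leave $\Omega$ inside $\bar B_{9t}(P)$. So the segment from $x\in\Sigma_\rho$ to $x^\rho$ lies in $\Omega$, and $\varphi_\rho\ge\varphi$ in $\Sigma_\rho$ by \eqref{kelvin}. Therefore
\[
-\Delta(z_\rho-z)\ge(z_\rho+\e\varphi)^p-(z+\e\varphi)^p=b_\rho\,(z_\rho-z)\quad\text{in }\Sigma_\rho,
\]
where, for the given solution, $b_\rho$ is bounded uniformly in $\rho$. Also $z_\rho-z\ge0$ on $\partial\Sigma_\rho$, with strict inequality on $\partial\Omega\cap B_\rho(P)$. The boundary of each component of $\Sigma_\rho$ meets the latter set.

For $\rho$ close to $\dist(P,\Omega)$, (A3) gives $z_\rho\ge z$ in $\Sigma_\rho$. Whenever this inequality holds, it is strict in $\Sigma_\rho$ by the strong maximum principle. It then persists for nearby $\rho$: by continuity on a large compact subset, and by (A3) on the rest. Hence it holds for $\rho=3t$, and so $z(x)\le3^{N-2}z(x^{3t})$ in $\Sigma_{3t}$.

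Now let $\dist(x,\partial\Omega)\le t/2$, and let $y\in\partial\Omega$ be nearest to $x$. If $t$ is small, every $P\in B_{t/4}(y+\frac32t\nu(y))$ is admissible and satisfies $t\le|x-P|\le9t/4$. On this ball the map $P\mapsto x^{3t}$ is injective, and its Jacobian is bounded away from zero. Integrating in $P$, we get $z(x)\le C\int_\Omega z\le C\e$.
\end{proof}

\begin{Prop}\label{sup}
Every solution of \eqref{P} satisfies $\|u\|_\infty\le C/\e$.
\end{Prop}

\begin{proof}
Suppose that $\e M\to\infty$ along a sequence of solutions, where $M=\max u=u(P)$. Since $\e\le C$, we have $M\to\infty$, and so $\dist(P,\partial\Omega)>t/2$. Let $2\sigma$ be the minimum of $\varphi$ on $\{\dist(\cdot,\partial\Omega)\ge t/4\}$. Fix $0<r\le t/4$ with $r\|\nabla\varphi\|_\infty\le\kappa\sigma$, and put $v=z+\sigma\e$, $h=\varphi-\sigma$. In $\bar B_r(P)$ we have
\[
-\Delta v=(v+\e h)^p,\qquad \sigma\e\le v\le M,\qquad h\ge\sigma,
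\]
and $|x-P|^\kappa h$ is nondecreasing along rays from $P$. Let $s=M^{-1/\kappa}$. We claim that
\begin{equation}\label{ms}
v_\rho\le v\quad\text{in }B_r(P)\setminus B_\rho(P),\qquad\text{for }0<\rho\le Ns.
\end{equation}
For these $\rho$, on $\partial B_r(P)$ we have $v_\rho\le(N/r)^{N-2}M^{-1}<\sigma\e\le v$. By \eqref{kelvin}, $-\Delta(v-v_\rho)\ge b_\rho(v-v_\rho)$ in the annulus, with $b_\rho$ bounded.

As $v$ is positive and $C^1$, the function $|x-P|^\kappa v$ increases along rays in some ball $B_{r'}(P)$. So for small $\rho$ the inequality $v_\rho\le v$ holds in $B_{r'}(P)\setminus B_\rho(P)$. It also holds outside $B_{r'}(P)$, because there $v_\rho\le(\rho/r')^{N-2}M$. We can now increase $\rho$ up to $Ns$, using the strong maximum principle and (A3) as before. This proves \eqref{ms}.

By elliptic estimates and (A1), $M^{-1}v(P+sy)$ converges locally to $V(y)=\big(1+\frac{|y|^2}{N(N-2)}\big)^{-\kappa}$. Then \eqref{ms} gives
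\[
(N/|y|)^{N-2}\,V(N^2y/|y|^2)\le V(y)\quad\text{for }|y|>N.
\]
Letting $|y|\to\infty$, we find $N^{2\kappa}\le(N(N-2))^\kappa$, which is false.
\end{proof}

We now introduce the local Pohozaev functionals. For $\chi\in C_c^\infty(\Omega)$ and $D$ as above, let
\begin{align*}
\Q(w)&=\int\Big(Dw\,\nabla w-\frac12|\nabla w|^2X\Big)\cdot\nabla\chi-\int w\,\Delta(\chi D\varphi),\\
\cN(w)&=\frac1{p+1}\int(w+\varphi)_+^{p+1}\,X\cdot\nabla\chi .
\end{align*}
These make sense if $w$ is integrable on the support of $\chi$ and is $H^1$ near the support of $\nabla\chi$. For $w\in C^2$, \eqref{div} gives
\begin{equation}\label{poh}
\Q(w)+\tau^2\cN(w)=\int\chi\,\big[-\Delta w-\tau^2(w+\varphi)_+^p\big]\,D(w+\varphi).
\end{equation}
In particular, the left-hand side vanishes for solutions of \eqref{zw}.

\begin{Lem}\label{res}
Suppose that $\chi=1$ near $\xi$ and that $w-a\Gamma(\cdot-\xi)$ is harmonic near the support of $\chi$. Put $h=w+\varphi-a\Gamma(\cdot-\xi)$. Then $\Q(w)=a\,Dh(\xi)$.
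\end{Lem}

\begin{proof}
Let $\eta$ be a radial mollifier centered at $\xi$ with small support, and let $w^\eta=a\Gamma*\eta+h-\varphi$. Then $w^\eta=w$ near the support of $\nabla\chi$, and $w^\eta\to w$ in $L^1$ as $\eta\to\delta_\xi$. So $\Q(w^\eta)\to\Q(w)$. By \eqref{poh} with $\tau=0$,
\[
\Q(w^\eta)=a^2\int\eta\,D(\Gamma*\eta)+a\int\eta\,Dh .
\]
After symmetrization, the first integral equals
\[
\iint\eta(x)\eta(y)\Big[\frac12\big(X(x)-X(y)\big)\cdot\nabla\Gamma(x-y)+\theta\,\Gamma(x-y)\Big]dx\,dy .
\]
The bracket vanishes for both types of $D$. The second integral tends to $Dh(\xi)$.
\end{proof}

Fix a configuration $q_0=(\xi,a)$ of $k$ distinct points and positive weights. Choose $r>0$ so that the balls $B_{4r}(\xi_i)$ are disjoint and contained in $\Omega$, and choose $\chi_i\in C_c^\infty(B_{3r}(\xi_i))$ equal to $1$ near $\bar B_{2r}(\xi_i)$. Put
\[
D_{i0}=(x-\xi_i)\cdot\nabla+\kappa,\qquad D_{ij}=\partial_j\quad(1\le j\le N).
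\]
The pairs $(\chi_i,D_{ij})$ define vectors $\mathbf Q=(\Q_{ij})$ and $\mathbf N=(\cN_{ij})$ in $\R^{k(N+1)}$. Let $Y$ be the Banach space with norm
\[
\|w\|_*=\|w\|_{L^1(\Omega)}+\|w\|_{H^1(\mathcal A)},\qquad \mathcal A=\bigcup_i\{2r<|x-\xi_i|<3r\}.
\]
Then $\mathbf Q$ is a continuous polynomial map of degree two on $Y$, and $\mathbf N$ is continuous and bounded on bounded sets.

For $q=(\xi',a')$ near $q_0$, let
\[
w_q=\sum_la_l'\,G(\cdot,\xi_l'),\qquad F(q)=\mathbf Q(w_q).
\]
The function $h_i=w_q+\varphi-a_i'\Gamma(\cdot-\xi_i')$ satisfies $h_i(\xi'_i)=\partial_{a_i}\Psi_k(q)$ and $a_i'\nabla h_i(\xi_i')=\nabla_{\xi_i}\Psi_k(q)$. So Lemma \ref{res} gives
\begin{equation}\label{F}
\big(F_{ij}(q)\big)_{j=1}^N=\nabla_{\xi_i}\Psi_k(q),\qquad
F_{i0}(q)=\kappa a_i'\,\partial_{a_i}\Psi_k(q)+(\xi_i'-\xi_i)\cdot\nabla_{\xi_i}\Psi_k(q).
\end{equation}
Thus $F(q_0)=0$ if and only if $q_0$ is a critical point of $\Psi_k$. In that case, $F'(q_0)$ is invertible if and only if this critical point is nondegenerate.

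\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
The bounds \eqref{apriori} are Propositions \ref{L1} and \ref{sup}. Consider now a sequence of solutions $u\ne\underline u_\e$ with $\e\to0$.

\emph{Step 1. Selection of the points.} Suppose that $x_1,\dots,x_k$ have been chosen, with $k\ge0$. Let $d(x)=\min_i|x-x_i|$, and $d\equiv1$ if $k=0$. If $d^\kappa u$ is bounded along the sequence, we stop. Otherwise, let $x_{k+1}$ be a maximum point of $d^\kappa u$, and put $M=u(x_{k+1})$, $s=M^{-1/\kappa}$. Then
\[
M\to\infty,\qquad \dist(x_{k+1},\partial\Omega)>t/2,\qquad d(x_{k+1})/s\to\infty,
\]
and $u\le2^\kappa M$ where $|x-x_{k+1}|\le d(x_{k+1})/2$. Hence $M^{-1}u(x_{k+1}+s\,\cdot)$ converges locally to a positive entire solution of $-\Delta U=U^p$. It follows that $\int_\Omega u^p\ge c/M$.

By \eqref{apriori}, $c\le\e M\le C_0$, so $s$ is comparable to $\tau$. By (A1), $\e u(x_{k+1}+\tau\,\cdot)$ converges to a translate of some $U_{a_{k+1}}$. Also $|x_{k+1}-x_i|/\tau\to\infty$ for $i\le k$. This rescaling turns $\e^{-1}u^p\,dx$ into $(\e u)^p\,dy$. So at each stage \eqref{apriori} gives
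\begin{equation}\label{mass}
a_i\ge K_N/C_0,\qquad\sum_ia_i\le C_0 .
\end{equation}
The process therefore stops, and then $u^{p-1}\le Cd^{-2}$.

\emph{Step 2. Pointwise bound.} Let $\dist(x,\partial\Omega)>t/2$ and $\rho=\frac14\min\{d(x),t\}>0$. In $B_\rho(x)$ we have $-\Delta u\le C\rho^{-2}u+C\e$. Moreover $u\le\e\varphi+\Gamma*(u^p1_\Omega)$. The local maximum principle \cite[Theorem 9.20]{GiT} and \eqref{apriori} yield
\[
u(x)\le C\rho^{-N}\int_{B_\rho(x)}u+C\e\le C\e\rho^{2-N}.
\]
Together with Propositions \ref{bdry} and \ref{sup}, this gives
\begin{equation}\label{point}
u\le C\e(\tau+d)^{2-N},\qquad\e^{-1}u^p\le C\tau^2(\tau+d)^{-N-2}\quad\text{in }\Omega .
\end{equation}
If $k=0$, then $u=O(\e)$ and $u=\underline u_\e$. So $k\ge1$. We move each $x_i$ by $O(\tau)$ so that its limit profile is centered at the origin. This preserves \eqref{point} and gives \eqref{profile}. By \eqref{point}, the mass of $\e^{-1}u^p$ in $\{d>L\tau\}$ is $O(L^{-2})$. Hence \eqref{type} holds with $\xi_i=\lim x_i\in\Omega$.

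\emph{Step 3. The points $\xi_i$ are distinct.} Otherwise, we may assume that $\ell=|x_1-x_2|=\min_{i\ne l}|x_i-x_l|\to0$. The functions
\[
\tilde w(y)=\ell^{N-2}w(x_1+\ell y),\qquad\tilde\varphi(y)=\ell^{N-2}\varphi(x_1+\ell y)
\]
satisfy $-\Delta\tilde w=(\tau/\ell)^2(\tilde w+\tilde\varphi)^p$. Here $\tau/\ell\to0$, and $\tilde\varphi\to0$ locally with all derivatives. Let $I$ be the set of indices for which $(x_i-x_1)/\ell$ has a finite limit $y_i$. Then $1,2\in I$, $y_1=0$, and $|y_i|\ge1$ for $i\ne1$. By Green's formula and \eqref{point},
\[
\tilde w\to\sum_{i\in I}a_i\Gamma(\cdot-y_i)
\]
in $L^1_{loc}(\R^N)$, and in $C^1_{loc}$ away from the $y_i$. Apply \eqref{poh} to the rescaled equation, with $D=y\cdot\nabla+\kappa$ and a cut-off supported in $B_{1/2}(0)$. In the limit, Lemma \ref{res} gives $\kappa a_1\sum_{i\in I\setminus\{1\}}a_i\Gamma(y_i)=0$, which is impossible.

\emph{Step 4.} Let $q_0=(\xi,a)$. By \eqref{type} and \eqref{point}, $w\to w_{q_0}$ in $Y$. So \eqref{poh} gives $F(q_0)=0$, and $q_0$ is a critical point of $\Psi_k$.
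\end{proof}

\section{Local uniqueness of blow-up solutions}\label{s3}

In this section and in Proposition \ref{exist}, $q_0=(\xi,a)$ is a nondegenerate critical point of $\Psi_k$. We keep the notation $r$, $Y$, $\mathbf Q$, $\mathbf N$, $F$ attached to it.

\begin{Lem}\label{multi}
Let $y_i\in B_{r/2}(\xi_i)$ and $|\mu(x)|\le C\tau^2\sum_i(\tau+|x-y_i|)^{-N-2}$. Put
\[
A_i=\int_{B_r(\xi_i)}\mu,\qquad B_i=\int_{B_r(\xi_i)}(x-y_i)\,\mu .
\]
Then
\[
\Big\|\int_\Omega G(\cdot,y)\mu(y)\,dy-\sum_i\big(A_iG(\cdot,y_i)+B_i\cdot\nabla_yG(\cdot,y_i)\big)\Big\|_*\le C\tau^{3/2}.
\]
\end{Lem}

\begin{proof}
Outside the balls $B_r(\xi_i)$ we have $\mu=O(\tau^2)$, and this part contributes $O(\tau^2)$ in $H^1(\Omega)$. The map $y\mapsto G(\cdot,y)$ is of class $C^{1,1/2}$ from $\bar B_r(\xi_i)$ to $Y$. Indeed, $y$ stays away from $\mathcal A\cup\partial\Omega$, and
\[
\|\nabla\Gamma(\cdot-y)-\nabla\Gamma(\cdot-y')\|_{L^1(\Omega)}\le C|y-y'|^{1/2}.
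\]
By Taylor's formula, the error from $B_r(\xi_i)$ is at most $C\int_{B_r(\xi_i)}|y-y_i|^{3/2}|\mu|\le C\tau^{3/2}$.
\end{proof}

\begin{Prop}\label{rate}
If solutions $u_\e$ satisfy \eqref{type}, then \eqref{profile} holds along a subsequence with $x_{i,\e}=\xi_i$.
\end{Prop}

\begin{proof}
Let $x_i$ be the points given by Theorem \ref{th1}. It suffices to show that $x_i-\xi_i=o(\tau)$. Let $a_i'$ and $\xi_i'$ be the mass and the barycenter of $\mu=\e^{-1}u^p$ in $B_r(\xi_i)$. Since $U_{a_i}$ is radial and $|y|(1+|y|)^{-N-2}$ is integrable, \eqref{profile} gives $a_i'\to a_i$ and $\xi_i'-x_i=o(\tau)$.

Put $q=(\xi',a')$. Lemma \ref{multi} with $y_i=\xi_i'$ shows that $\|w-w_q\|_*=O(\tau^{3/2})$. Then $F(q)=O(\tau^{3/2})$ by \eqref{poh}. As $F'(q_0)$ is invertible, $|q-q_0|=O(\tau^{3/2})$.
\end{proof}

\begin{Prop}\label{uniq}
Let $u^{(1)}_\e$ and $u^{(2)}_\e$ be solutions of \eqref{P} which satisfy \eqref{type} along the same sequence $\e\to0$. Then, for small $\e$, they coincide and are nondegenerate.
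\end{Prop}

\begin{proof}
Suppose that they differ along a subsequence. Write $u^{(l)}=\e(\varphi+w^{(l)})$ and
\[
\psi=\frac{w^{(1)}-w^{(2)}}{\|w^{(1)}-w^{(2)}\|_\infty},\qquad
b=p\int_0^1\big(su^{(1)}+(1-s)u^{(2)}\big)^{p-1}ds .
\]
Then $-\Delta\psi=b\psi$ in $\Omega$ and $\psi=0$ on $\partial\Omega$. We subtract the identities \eqref{poh} for the two solutions. Since $\mathbf Q$ has degree two and the $w^{(l)}$ are bounded on $\mathcal A$, we get
\begin{equation}\label{lin}
\mathbf Q'(\bar w)\psi=O\big(\tau^2\|\psi\|_*\big),\qquad\text{where }\ \bar w=\tfrac12(w^{(1)}+w^{(2)})\to w_{q_0}\ \text{ in }Y.
\end{equation}

Let $d(x)=\min_i|x-\xi_i|$. By Proposition \ref{rate},
\[
0\le b\le C\tau^2(\tau+d)^{-4},\qquad\tau^2b(\xi_i+\tau\,\cdot)\to pU_{a_i}^{p-1}\ \text{ locally uniformly}.
\]
By Green's formula and (A4), a bound $|\psi|\le C(1+d/\tau)^{-s}$ with $s\ge0$ improves to the same bound with $\min\{s+1,N-2\}$ in place of $s$. Starting from $s=0$, we obtain
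\begin{equation}\label{decay}
|\psi|\le C(1+d/\tau)^{2-N}.
\end{equation}
By elliptic estimates and (A2), there are $\alpha_i\in\R$ and $\beta_i\in\R^N$ such that, locally uniformly,
\[
\psi(\xi_i+\tau\,\cdot)\to Z_i=\alpha_i\,\partial_aU_a\big|_{a=a_i}-\beta_i\cdot\nabla U_{a_i}.
\]
By \eqref{decay}, $|\psi|$ attains its maximum $1$ where $d=O(\tau)$. So the $\alpha_i$ and $\beta_i$ are not all zero.

By \eqref{decay} again, Lemma \ref{multi} applies to $\mu=\tau^{2-N}b\psi$ with $y_i=\xi_i$. Dominated convergence gives
\[
A_i\to\int_{\R^N}pU_{a_i}^{p-1}Z_i=\alpha_i,\qquad\frac{B_i}{\tau}\to\int_{\R^N}y\,pU_{a_i}^{p-1}Z_i=a_i\beta_i .
\]
Therefore $m=\sum_i(|A_i|+|B_i|)\ge c\tau$, and the error in Lemma \ref{multi} is $o(m)$. Define
\[
\dot a_i=\lim\frac{A_i}{m},\qquad\dot\xi_i=\lim\frac{B_i}{a_im}.
\]
Then $\dot q=(\dot\xi,\dot a)\ne0$, and in $Y$,
\[
\frac{\tau^{2-N}}{m}\,\psi\to\sum_i\big(\dot a_iG(\cdot,\xi_i)+a_i\dot\xi_i\cdot\nabla_yG(\cdot,\xi_i)\big)=\frac{d}{ds}\Big|_{s=0}w_{q_0+s\dot q}.
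\]
Multiply \eqref{lin} by $\tau^{2-N}/m$ and pass to the limit. By the chain rule, $F'(q_0)\dot q=0$. This contradicts the invertibility of $F'(q_0)$.

For nondegeneracy, suppose that $-\Delta\psi=pu^{p-1}\psi$ with $\psi\in H_0^1(\Omega)$ and $\|\psi\|_\infty=1$. Differentiating \eqref{poh} at $w$ in the direction $\psi$ gives \eqref{lin} with $\bar w=w$. The rest of the argument applies with $b=pu^{p-1}$.
\end{proof}

\section{Existence of blow-up solutions and proof of Theorem \ref{th2}}\label{s4}

\begin{Prop}\label{exist}
For all small $\e$ there is a solution $u_\e$ of \eqref{P} such that \eqref{type} holds as $\e\to0$.
\end{Prop}

\begin{proof}
Let $\mathcal U$ be a small closed ball around $q_0$ in which $F$ has no other zero. All estimates below are uniform in $q=(\xi',a')\in\mathcal U$. Put
\[
V_i=\frac1\e\,U_{a_i'}\Big(\frac{x-\xi_i'}{\tau}\Big),\qquad Z_{i0}=(x-\xi_i')\cdot\nabla V_i+\kappa V_i,\qquad Z_{ij}=\tau\partial_jV_i,
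\]
\[
PV_i=\int_\Omega G(\cdot,y)V_i^p(y)\,dy,\qquad W=\e\varphi+\sum_iPV_i .
\]
Let $E_q$ be the space of $\omega\in H^1_0(\Omega)$ such that $\int_\Omega V_i^{p-1}Z_{ij}\,\omega=0$ for $1\le i\le k$ and $0\le j\le N$.

\emph{Step 1. Reduction.} This step is standard; see for instance \cite{MP}. The bilinear form $\int_\Omega(\nabla\omega\cdot\nabla\omega'-pW^{p-1}\omega\omega')$ defines a self-adjoint operator $L$ on $E_q$. We claim that its inverse is uniformly bounded for small $\e$.

Otherwise, take $\omega\in E_q$ with $\|\nabla\omega\|_2=1$ and $L\omega\to0$. The functions $\e\,\omega(\xi_i'+\tau\,\cdot)$ converge weakly in $D^{1,2}(\R^N)$ to some $\omega_i$. Let $U$ be the corresponding bubble and $\mathcal K$ the kernel in (A2). Then $-\Delta\omega_i-pU^{p-1}\omega_i=U^{p-1}Z$ for some $Z\in\mathcal K$. Testing with $Z$ gives $Z=0$, and then the orthogonality conditions give $\omega_i=0$. Since $W^{p-1}\le C\sum_iV_i^{p-1}$, it follows that $\int W^{p-1}\omega^2\to0$. So $\langle L\omega,\omega\rangle\to1$, a contradiction.

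In $\Omega$ we have $0\le V_i-PV_i\le C\e$ and $V_i\ge c\e$, and outside $B_r(\xi_i)$ we have $V_i\le C\e$. Hence
\[
\Big|W^p-\sum_iV_i^p\Big|\le C\e\sum_iV_i^{p-1}.
\]
The functions $V_i^{p-1}$ are bounded in $L^{N/2}$ and tend to zero in measure, and $\frac{2N}{N+2}<\frac N2$. So the right-hand side is $o(\e)$ in $L^{2N/(N+2)}(\Omega)$. Also, on small balls of $H_0^1(\Omega)$, the map $\omega\mapsto(W+\omega)_+^p-W^p-pW^{p-1}\omega$ has small Lipschitz constant into $L^{2N/(N+2)}(\Omega)$.

The contraction principle now gives $\omega\in E_q$, continuous in $q$, with $\|\nabla\omega\|_2=o(\e)$, such that $z=\sum_iPV_i+\omega$ and $u=z+\e\varphi$ satisfy
\begin{equation}\label{proj}
-\Delta z-u_+^p=\sum_{l,m}c_{lm}V_l^{p-1}Z_{lm}
\end{equation}
for some constants $c_{lm}$. By the Brezis--Kato estimate and elliptic regularity, $z\in C^2(\bar\Omega)$.

\emph{Step 2. Choice of $q$.} By Lemma \ref{multi} and the bound on $\omega$, the function $w=z/\e$ satisfies $\|w-w_q\|_*\to0$. So the continuous map $q\mapsto\mathbf Q(w)+\tau^2\mathbf N(w)$ converges to $F$ uniformly on $\mathcal U$. Since $\deg(F,\mathcal U,0)=\pm1$, this map has a zero $q_\e$, and $q_\e\to q_0$.

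Take $q=q_\e$. By \eqref{poh} and \eqref{proj},
\[
\sum_{l,m}c_{lm}\int\chi_i\,V_l^{p-1}Z_{lm}\,Du=0
\]
for every $i$ and every linear combination $D$ of $D_{i0},\dots,D_{iN}$. We choose the operators $(x-\xi_i')\cdot\nabla+\kappa$ and $\tau\partial_j$, which send $V_i$ to $Z_{i0}$ and $Z_{ij}$. This gives a square linear system for the $c_{lm}$.

The entries with $l\ne i$ are $O(\e^p)$. For $l=i$, note that $\|u-V_i\|_{H^1(B_{3r}(\xi_i))}\to0$ and $|Z_{im}|\le CV_i$. Moreover, $(\tau+|x-\xi_i'|)V_i^p$ is bounded in $L^2$, and $V_i^p$ is bounded in $L^{2N/(N+2)}$. So these entries equal $\int_{\R^N}V_i^{p-1}Z_{im}Z_{ij}+o(1)$. The matrix therefore converges to a diagonal matrix with positive diagonal entries, and all $c_{lm}$ vanish for small $\e$.

Thus $-\Delta z=u_+^p$, so $z\ge0$ and $u$ solves \eqref{P}. Since $w\to w_{q_0}$ in $L^1(\Omega)$ and $-\Delta w=\e^{-1}u^p$, Theorem \ref{th1} gives \eqref{type}.
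\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
By Proposition \ref{exist}, every $(\xi,a)\in\mathcal C$ is the limit of a family of solutions. So it satisfies \eqref{mass}, which bounds $k$, and $\dist(\xi_i,\partial\Omega)\ge t/2$. The equation $\partial_{a_i}\Psi_k=0$ gives
\[
\sum_{l\ne i}a_lG(\xi_i,\xi_l)\le a_iR(\xi_i)\le C,
\]
so the points $\xi_i$ are uniformly separated. Hence $\mathcal C$ is compact. Its points are isolated, so it is finite.

Identify $(\xi,a)\in\mathcal C$ with the measure $\sum a_i\delta_{\xi_i}$. Choose disjoint closed weak$^*$ neighborhoods of these measures, none containing $0$. By Theorem \ref{th1}, for small $\e$ and every solution $u\ne\underline u_\e$, the measure $\e^{-1}u^p$ lies in one of them. By Proposition \ref{exist}, each neighborhood accounts for at least one solution.

Suppose that one neighborhood accounts for two solutions, or for a degenerate one, along a sequence $\e\to0$. By Theorem \ref{th1}, these solutions satisfy \eqref{type} with the same $(\xi,a)$. This contradicts Proposition \ref{uniq}. Counting also $\underline u_\e$, we find exactly $1+\sharp\,\mathcal C$ solutions, all nondegenerate.
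\end{proof}

\begin{Rem}\label{generic}
The nondegeneracy hypothesis of Theorem \ref{th2} holds for a residual set of nonnegative smooth data. To see this, fix $k$ and a compact set $K$ of configurations. Every function in $C_c^\infty(\Omega)$ is a difference of Green potentials of nonnegative smooth functions. So there are finitely many such potentials $\varphi_1,\dots,\varphi_n$ whose $1$-jets at $(\xi_1,\dots,\xi_k)$ span $\R^{k(N+1)}$ for all configurations near $K$. If $\varphi$ is replaced by $\varphi+\sum s_j\varphi_j$ with $s_j>0$, then $(q,s)\mapsto\nabla\Psi_k(q)$ is a submersion near $K$. By Sard's theorem, $\Psi_k$ has no degenerate critical point in $K$ for almost every $s$. This property is also open in the data, and Baire's theorem applies.
\end{Rem}

\section{Green's function of a convex domain and proof of Theorem \ref{th3}}\label{s5}

Let $\Omega$ be convex. Then it is strictly star-shaped with respect to each of its points. We use two known identities (see \cite{GT}). For $P\in\R^N$ and $\xi\ne\eta$ in $\Omega$,
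\begin{align}
\int_{\partial\Omega}G_\nu(x,\xi)^2\,(x-P)\cdot\nu&=(\xi-P)\cdot\nabla R(\xi)+(N-2)R(\xi),\label{G1}\\
\int_{\partial\Omega}G_\nu(x,\xi)G_\nu(x,\eta)\,(x-P)\cdot\nu&=-\big[(\xi-P)\cdot\nabla_\xi+(\eta-P)\cdot\nabla_\eta+N-2\big]G(\xi,\eta).\label{G2}
\end{align}
They follow by integrating the first identity in \eqref{div}, and its polarization, over $\Omega$, with the poles mollified as in Lemma \ref{res}. If $P\in\Omega$, both left-hand sides are positive by Hopf's lemma.

Cardaliaguet and Tahraoui \cite{CT} proved that $R^{-1/(N-2)}$ is concave in a bounded convex domain. The next lemma is essentially known; see \cite{Be,CT}, and \cite{LW} for related Hessian formulas. We include a proof because we need strict positivity at every point.

\begin{Lem}\label{robin}
The Hessian of $\log R$ is positive definite in $\Omega$.
\end{Lem}

\begin{proof}
Fix $\xi\in\Omega$ and a unit vector $e$. Write $G=G(\cdot,\xi)$, $\nu_e=\nu\cdot e$ and $e_T=e-\nu_e\nu$. Differentiating \eqref{G1} in $P$ gives $R_e(\xi)=\int_{\partial\Omega}G_\nu^2\nu_e$. The function $\psi=e\cdot(\nabla_x+\nabla_\xi)G(x,\xi)$ is harmonic in all of $\Omega$, and it equals $G_e=G_\nu\nu_e$ on $\partial\Omega$. Hence
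\[
R_{ee}(\xi)=2\int_{\partial\Omega}G_e\,\partial_\nu(\psi-G_e)=2\int_\Omega|\nabla\psi|^2-2\int_{\partial\Omega}G_e\,\partial_\nu G_e .
\]
Let $\mathrm{II}\ge0$ be the second fundamental form of $\partial\Omega$, and $\mathcal H$ its trace. On $\partial\Omega$,
\[
\partial_\nu G_e=-\mathcal HG_\nu\nu_e+e_T\cdot\nabla_TG_\nu,\qquad\dv_T(\nu_ee_T)=\mathrm{II}(e_T,e_T)-\mathcal H\nu_e^2 .
\]
Integrating by parts on $\partial\Omega$, we obtain
\[
R_{ee}(\xi)=2\int_\Omega|\nabla\psi|^2+\int_{\partial\Omega}G_\nu^2\big(\mathrm{II}(e_T,e_T)+\mathcal H\nu_e^2\big).
\]
This is positive, because $\psi$ changes sign on $\partial\Omega$. The concavity of $R^{-1/(N-2)}$ means that $R_e^2\le\frac{N-2}{N-1}RR_{ee}$. Therefore $(\log R)_{ee}\ge\frac{R_{ee}}{(N-1)R}>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
By Lemma \ref{robin} and the concavity of $\log\varphi$, the function $\Theta=\log(\varphi^2/R)$ has negative definite Hessian. It tends to $-\infty$ at $\partial\Omega$, since $R\to\infty$ there. So it has a unique critical point $\xi_0$, and
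\begin{equation}\label{mono}
(\xi-\xi_0)\cdot\nabla\Theta(\xi)\le0\quad\text{for all }\xi\in\Omega .
\end{equation}

\emph{The case $k=1$.} We have $\Psi_1=a\varphi(\xi)-\frac12a^2R(\xi)$. For fixed $\xi$, the only critical point in $a$ is the nondegenerate maximum $a=\varphi(\xi)/R(\xi)$, with value $\frac12e^{\Theta(\xi)}$. So $\Psi_1$ has exactly one critical point, namely $(\xi_0,\varphi(\xi_0)/R(\xi_0))$, and it is nondegenerate.

\emph{The case $k\ge2$.} We show that $\Psi_k$ has no critical point. Given $(\xi,a)$, put
\[
\gamma_i=(\xi_i-\xi_0)\cdot\nabla\log R(\xi_i).
\]
By \eqref{G1} with $P=\xi_0$, we have $\gamma_i>-(N-2)$. Let a dot denote the derivative in the direction
\[
\dot\xi_i=\xi_i-\xi_0,\qquad\dot a_i=-\tfrac12\gamma_ia_i .
\]
By the choice of $\gamma_i$ and by \eqref{mono},
\[
\big(a_i^2R(\xi_i)\big)^{\displaystyle\cdot}=0,\qquad
\big(a_i\varphi(\xi_i)\big)^{\displaystyle\cdot}=\tfrac12a_i\varphi(\xi_i)\,(\xi_i-\xi_0)\cdot\nabla\Theta(\xi_i)\le0 .
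\]
For $i\ne l$, \eqref{G2} with $P=\xi_0$ gives
\[
\big(a_ia_lG(\xi_i,\xi_l)\big)^{\displaystyle\cdot}<-\Big(N-2+\frac{\gamma_i+\gamma_l}{2}\Big)a_ia_lG(\xi_i,\xi_l)<0 .
\]
Summing, we get $\dot\Psi_k<0$. So $(\xi,a)$ is not critical.

Thus $\mathcal C$ consists of a single nondegenerate point. By Theorem \ref{th2}, problem \eqref{P} has exactly two solutions for small $\e$, and both are nondegenerate. The asymptotics of $\bar u_\e$ follow from \eqref{type}, \eqref{profile} and $U_a(0)=K_N/a$.
\end{proof}

\appendix
\section{Some standard facts}

\noindent\textbf{(A1)} (\cite{CGS}) Every positive $C^2$ solution of $-\Delta U=U^p$ in $\R^N$ is a translate of some $U_a$. Equivalently, it is a translate of $s^{-\kappa}\big(1+\frac{|y|^2}{N(N-2)s^2}\big)^{-\kappa}$ for some $s>0$.

\smallskip
\noindent\textbf{(A2)} (\cite{BE}) The solutions $Z\in D^{1,2}(\R^N)$ of $-\Delta Z=pU_a^{p-1}Z$ are spanned by $\partial_1U_a,\dots,\partial_NU_a$ and $\partial_aU_a$. The last function is a nonzero multiple of $y\cdot\nabla U_a+\kappa U_a$. Any solution with $|Z|\le C(1+|y|)^{2-N}$ belongs to $D^{1,2}(\R^N)$.

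\smallskip
\noindent\textbf{(A3)} (\cite{BeN}) For each $M>0$ there is $m=m(N,M)>0$ with the following property. Let $\Sigma$ be a bounded open set with $|\Sigma|<m$, and let $v\in C^2(\Sigma)\cap C(\bar\Sigma)$. If $-\Delta v\ge bv$ in $\Sigma$ with $|b|\le M$, and $v\ge0$ on $\partial\Sigma$, then $v\ge0$ in $\Sigma$.

\smallskip
\noindent\textbf{(A4)} For $s\ge0$,
\[
\int_{\R^N}|y-y'|^{2-N}(1+|y'|)^{-4-s}\,dy'\le C(1+|y|)^{-\min\{s+1,\,N-2\}}.
\]
This follows by splitting $\R^N$ into $\{|y'|<|y|/2\}$, $\{|y'-y|<|y|/2\}$ and the rest.

\begin{thebibliography}{99}\small

\bibitem{BLR} A. Bahri, Y.Y. Li, O. Rey, On a variational problem with lack of compactness: the topological effect of the critical points at infinity. Calc. Var. Partial Differential Equations 3 (1995), 67--93.

\bibitem{BeN} H. Berestycki, L. Nirenberg, On the method of moving planes and the sliding method. Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

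\bibitem{Be} B. Berndtsson, Subharmonicity properties of the Bergman kernel and some other functions associated to pseudoconvex domains. Ann. Inst. Fourier 56 (2006), 1633--1662.

\bibitem{BE} G. Bianchi, H. Egnell, A note on the Sobolev inequality. J. Funct. Anal. 100 (1991), 18--24.

\bibitem{BN} H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents. Comm. Pure Appl. Math. 36 (1983), 437--477.

\bibitem{CGS} L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth. Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CS} L. Caffarelli, J. Spruck, Variational problems with critical Sobolev growth and positive Dirichlet data. Indiana Univ. Math. J. 39 (1990), 1--18.

\bibitem{CLP} D. Cao, P. Luo, S. Peng, The number of positive solutions to the Brezis--Nirenberg problem. Trans. Amer. Math. Soc. 374 (2021), 1947--1985.

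\bibitem{CT} P. Cardaliaguet, R. Tahraoui, On the strict concavity of the harmonic radius in dimension $N\ge3$. J. Math. Pures Appl. 81 (2002), 223--240.

\bibitem{CLPZZ} H.-G. Chen, P. Luo, S. Peng, F. Zhong, Y. Zhou, Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains. arXiv:2611.39692.

\bibitem{CdM} M. Clapp, M. del Pino, M. Musso, Multiple solutions for a non-homogeneous elliptic equation at the critical exponent. Proc. Roy. Soc. Edinburgh Sect. A 134 (2004), 69--87.

\bibitem{DLY} Y. Deng, C.-S. Lin, S. Yan, On the prescribed scalar curvature problem in $\R^N$, local uniqueness and periodicity. J. Math. Pures Appl. 104 (2015), 1013--1044.

\bibitem{FLN} D. de Figueiredo, P.-L. Lions, R. Nussbaum, A priori estimates and existence of positive solutions of semilinear elliptic equations. J. Math. Pures Appl. 61 (1982), 41--63.

\bibitem{GiT} D. Gilbarg, N. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed. Springer, 1983.

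\bibitem{Gl} L. Glangetas, Uniqueness of positive solutions of a nonlinear elliptic equation involving the critical exponent. Nonlinear Anal. 20 (1993), 571--603.

\bibitem{GT} M. Grossi, F. Takahashi, Nonexistence of multi-bubble solutions to some elliptic equations on convex domains. J. Funct. Anal. 259 (2010), 904--917.

\bibitem{JL} D. Joseph, T. Lundgren, Quasilinear Dirichlet problems driven by positive sources. Arch. Rational Mech. Anal. 49 (1973), 241--269.

\bibitem{K} A. Kennington, Power concavity and boundary value problems. Indiana Univ. Math. J. 34 (1985), 687--704.

\bibitem{LZ} Y.Y. Li, L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations. J. Anal. Math. 90 (2003), 27--87.

\bibitem{LW} X. Liang, W. Wang, Convexity of inverse spectral Green kernels and nondegeneracy of Robin centers in convex domains. arXiv:2609.29288.

\bibitem{MP} M. Musso, A. Pistoia, Multispike solutions for a nonlinear elliptic problem involving the critical Sobolev exponent. Indiana Univ. Math. J. 51 (2002), 541--579.

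\bibitem{PWY} S. Peng, C. Wang, S. Yan, Construction of solutions via local Pohozaev identities. J. Funct. Anal. 274 (2018), 2606--2633.

\bibitem{Rey} O. Rey, Concentration of solutions to elliptic equations with critical nonlinearity. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 201--218.

\bibitem{Sch} R. Schaaf, Uniqueness for semilinear elliptic problems: supercritical growth and domain geometry. Adv. Differential Equations 5 (2000), 1201--1220.

\bibitem{T} G. Tarantello, On nonhomogeneous elliptic equations involving critical Sobolev exponent. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 9 (1992), 281--304.

\end{thebibliography}

\end{document}
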